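\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The computational limit of efficiency in local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close a polynomial-time procedure can come to statistical efficiency under $\alpha$-local differential privacy when the parameter is a vector. For estimating the mean of a function on a finite sample space, the answer is an explicit constant $\kappa_\alpha\ge\pi/2$. A non-interactive polynomial-time procedure has risk at most $\kappa_\alpha+\eps$ times the minimax risk over all interactive protocols, plus the non-private risk. For every $\alpha\le1.547$, no polynomial-time procedure, however interactive, achieves a factor below $\kappa_\alpha$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. For larger $\alpha$, every factor below $1.94$ remains impossible. In regular parametric models on finite sample spaces, the efficiency bound can be approximated within $\pi/2+O(\alpha^2)$ but, under the same assumption, not within any factor below $\pi/2$. In fixed dimension it can be approximated arbitrarily well. The lower bounds use zero-knowledge probabilistically checkable proofs. These yield models with a nearly optimal mechanism that encodes the solution of an NP-complete problem, although the Fisher information of that mechanism can be approximated without knowing a solution.
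\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be iid sensitive observations from a regular model $\mathcal P=(P_\theta)_{\theta\in\Theta}$, $\Theta\subseteq\R^d$. Under $\alpha$-local differential privacy, individual $i$ releases only $Z_i\sim Q(\cdot|X_i)$. Here $Q$ belongs to the set $\Q_\alpha$ of Markov kernels with $Q(A|x)\le e^\alpha Q(A|x')$ for all $A,x,x'$. Write $I_\theta(Q\mathcal P)$ for the Fisher information in one released observation. For quadratic loss with a positive definite weight matrix $W$, the best asymptotic risk that can be obtained by choosing $Q$ is
\begin{equation}\label{eq:B}
B_\theta:=\inf_{Q\in\Q_\alpha}\tr\big(W I_\theta(Q\mathcal P)^{-1}\big).
\end{equation}
For $d=1$, \citet{St} proved that this is the efficiency bound even for sequentially interactive mechanisms, and that a two-step procedure attains it. That procedure reduces the sample space to $k$ cells and solves a linear program in $2^k$ variables. The paper names this running time as a practical limitation and leaves the case $d>1$ open.

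We show that the two issues are linked. For vector parameters, efficiency cannot in general be reached in polynomial time, and in the high-privacy regime we find exactly how much of it must be given up. Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail function. Put $a:=e^\alpha-1$, let $\tau_\alpha>0$ be the solution of
\begin{equation}\label{eq:tau}
a\big(\varphi(\tau)-\tau\bar\Phi(\tau)\big)=\tau,
\end{equation}
and define
\begin{equation}\label{eq:kappa}
S_\alpha:=\frac{a^2}{4(1+a)}=\sinh^2(\alpha/2),\qquad G_\alpha:=\tau_\alpha^2,\qquad \kappa_\alpha:=\frac{S_\alpha}{G_\alpha}.
\end{equation}
We have $\kappa_\alpha\ge\pi/2$, and $\kappa_\alpha=\pi/2+O(\alpha^2)$ as $\alpha\to0$.

The result is cleanest for linear functionals of the multinomial model. Given a function $\psi:[k]\to\R^d$, the task is to estimate $P\psi:=\E_P\psi(X)$. Let $R_n(\psi)$ be the minimax risk under squared Euclidean loss over all $\alpha$-private protocols, with arbitrary interaction and unlimited computation. Let $V(\psi)/n$ be the maximal risk of the non-private sample mean. We ask for which constants $c$ and $C$ a polynomial-time private procedure can guarantee
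\begin{equation}\label{eq:guarantee}
\sup_P\E|\hat\mu-P\psi|^2\le c\,R_n(\psi)+C\,\frac{V(\psi)}n
\end{equation}
for all $\psi$ and all $n$ above a polynomial in the size of $\psi$. The answer is as follows.
\begin{itemize}
\item Every $c>\kappa_\alpha$ is achievable, with $C=1$ and without interaction (Theorem~\ref{thm:upper}).
\item For $\alpha\le\alpha_*\approx1.5476$, no $c<\kappa_\alpha$ is achievable, for any $C$ and any amount of interaction, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem~\ref{thm:hard}).
\end{itemize}
The same lower bound applies to the computation of \eqref{eq:B}, and a semidefinite program approximates \eqref{eq:B} within $\pi/2+O(\alpha^2)$ (Theorem~\ref{thm:local}). Thus, as $\alpha\to0$, the best relative efficiency that can be guaranteed in polynomial time tends to $2/\pi$. For $\alpha>\alpha_*$ we still prove that efficiency is out of reach, but our two bounds no longer coincide.

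The number $\pi/2$ is familiar from the little Grothendieck problem. For small $\alpha$, that problem is essentially the maximization of the \emph{trace} of the Fisher information. Its known hardness does not carry over to estimation. A solution of the underlying combinatorial problem provides one informative direction in a space of large dimension, whereas the risk is small only if all directions that enter the loss are informative at once. We therefore need a whole distribution of solutions, together with a loss adapted to their covariance matrix. Moreover, the reduction has to write down this loss without knowing any solution. A zero-knowledge proof system makes this possible, because the covariance matrix depends on only a few bits of the proof at a time, and these can be simulated.

Section~\ref{sec:ex} presents the two mechanisms from which $S_\alpha$ and $G_\alpha$ arise. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the matching procedures. Section~\ref{sec:practice} gives numerical values and describes what remains open. The construction of the hard instances and one calculus lemma are in the appendix.

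\subsection{Related literature}

The linear program used by \citet{St} is due to \citet{KOV}. \citet{NPL} extend this approach to general decision problems, again with a polytope of exponential dimension unless there is symmetry. For a scalar parameter, \citet{AG} prove that an optimal mechanism exists and that its information is governed, as $\alpha\to0$, by the $L^1$-information of \citet{DR}. \citet{KS} solve the Gaussian location model for small $\alpha$. For testing two simple hypotheses, \citet{GNCI} compute an optimal mechanism in time $O(k^3)$. For vectors of linear functionals, \citet{MMMM} search for good mechanisms numerically, and \citet{ENU} show that factorization mechanisms are optimal among non-interactive ones up to constant factors for small $\alpha$. \citet{BV} prove NP-hardness of the information bottleneck and the privacy funnel, with inverse polynomial gaps. We know of no earlier hardness of approximation for the design of locally private estimators. Computational gaps such as those of \citet{BR} and \citet{ZWJ} concern rates, while ours concerns the constant at the parametric rate.

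Our upper bounds combine known ingredients, and what is new there is the resulting ratio. The Gaussian mechanism of Section~\ref{sec:cap} is PrivUnitG of \citet{AFT}, a variant of a mechanism of \citet{BDFKR}. The ellipsoid program and its dual appear in \citet{ENU} and \citet{NT}. Trace bounds for the Fisher information of interactive protocols are due to \citet{BCO}.

The ratio $\pi/2$ for the little Grothendieck problem is achieved by \citet{Ne} and was shown to be optimal by \citet{BRS}, following \citet{GRSW}. We borrow their use of a linear subspace and their decoding argument, as well as the smooth parallel repetition of \citet{Kh}. The main new step is to combine these tools with the zero-knowledge PCP theorem of \citet{GOS}.

\subsection{Preliminaries and notation}

The sample space is $[k]=\{1,\dots,k\}$. The level $\alpha$ is fixed, and for convenience $e^\alpha$ is rational. We often drop the index from $S_\alpha$ and $G_\alpha$. The Euclidean norm is $|\cdot|$, the Loewner order is $\preccurlyeq$, and $e_x$ is a standard basis vector. We write $\Var_P\psi=\E_P|\psi-P\psi|^2$, so that $V(\psi)=\max_P\Var_P\psi$. Let
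\[
\C_\alpha:=\{q:[k]\to(0,\infty)\ :\ \max q\le e^\alpha\min q\}.
\]
A variable with mean $\mu$ and values in $[u,v]$ has variance at most $(\mu-u)(v-\mu)$. Also, $(1-u)((1+a)u-1)\le S$ for every real $u$. Hence
\begin{equation}\label{eq:cone}
\Var_Pq\le S\,(\E_Pq)^2\qquad\text{for all }q\in\C_\alpha\text{ and all }P.
\end{equation}

\subsubsection{Interactive protocols and polynomial time}

An \emph{$\alpha$-protocol} is a Markov kernel from $[k]^n$ to a space of transcripts which has a density
\begin{equation}\label{eq:protocol}
z\mapsto\prod_{i=1}^nq_i(z|x_i),\qquad q_i(z|\cdot)\in\C_\alpha,
\end{equation}
with respect to some measure. This covers non-interactive, sequentially interactive and fully interactive protocols whose transcript is $\alpha$-differentially private. The factor $q_i$ collects the contributions of individual $i$, and changing $x_i$ alone shows that $q_i(z|\cdot)\in\C_\alpha$. The infimum defining $R_n(\psi)$ runs over all $\alpha$-protocols and all estimators.

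A \emph{polynomial-time procedure} receives $n$ and the rational table $\psi$, runs an $\alpha$-protocol and returns an estimate. The total running time of the analyst and the individuals is polynomial in $n$ and in the bit length of $\psi$. It \emph{achieves $(c,C)$} if \eqref{eq:guarantee} holds for all $\psi$ and all $n$ exceeding some fixed polynomial in that bit length.

\subsubsection{Parametric instances}

The quantity \eqref{eq:B} depends only on $W$, on the probabilities $p(x)>0$ at $\theta$, and on their gradients $\dot p(x)\in\R^d$, which we assume to span $\R^d$. A rational triple $(p,\dot p,W)$ is called a \emph{parametric instance}. The score is $s_\theta=\dot p/p$, and the score of the released observation is $t_\theta(Z)=\E[s_\theta(X)|Z]$. Thus $I:=I_\theta(Q\mathcal P)=\E[t_\theta t_\theta^T]$. If a statistic $T=T(Z)$ satisfies $\E[Ts_\theta(X)^T]=D$ for a matrix $D$ of full column rank, then $\E[Tt_\theta^T]=D$. By the Cauchy--Schwarz inequality, $I$ is then invertible and
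\begin{equation}\label{eq:CR}
DI^{-1}D^T\preccurlyeq\Cov T.
\end{equation}

\section{Two illustrative examples}\label{sec:ex}

Both examples are described by the smallest trace of an ellipsoid that contains the values of $\psi$,
\begin{equation}\label{eq:Lambda}
\Lambda(\psi):=\inf\big\{\tr\Gamma\ :\ b\in\R^d,\ (\psi(x)-b)(\psi(x)-b)^T\preccurlyeq\Gamma\text{ for all }x\big\}.
\end{equation}
By a Schur complement, this is a semidefinite program.

\subsection{The vertices of a simplex}

Put $\beta:=1/(1+e^\alpha)$ and let $m$ be such that $\beta m$ is an integer. For $y,y'\in[m]$ and a set $\Omega\subseteq[m]$ of size $\beta m$, define
\[
K_m(y,y'):=\frac{m\one\{y=y'\}-1}{m-1},\qquad \ell_\Omega(y):=\frac{1+a\one\{y\in\Omega\}}{1+a\beta}.
\]
If $\Omega$ is uniformly distributed, the indicators of $y\in\Omega$ and $y'\in\Omega$ have covariance $\beta(1-\beta)K_m(y,y')$. Since $a^2\beta(1-\beta)/(1+a\beta)^2=S$, we obtain
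\begin{equation}\label{eq:subset}
\E\ell_\Omega(y)=1,\qquad \E\big[\ell_\Omega(y)(\ell_\Omega(y')-1)\big]=S\,K_m(y,y'),\qquad \frac1m\sum_{y}(\ell_\Omega(y)-1)^2=S.
\end{equation}
The subset selection mechanism \citep{YB} releases $\Omega$ with probability proportional to $\ell_\Omega(X)$. By \eqref{eq:subset}, the vector $T=(\ell_\Omega-1)/S\in\R^m$ is conditionally unbiased for $\psi(X)=K_m(\cdot,X)$ and has $|T|^2=m/S$. Here $\Lambda(\psi)=m$, so the mean of $n$ such vectors has risk at most $\Lambda/(nS)$.

\subsection{An ellipsoid}\label{sec:cap}

The second mechanism uses nothing about $\psi$ except an enclosing ellipsoid.

\begin{lemma}\label{lem:cap}
Suppose that $\Gamma$ is positive definite and $(\psi(x)-b)(\psi(x)-b)^T\preccurlyeq\Gamma$ for all $x$. Then there are $Q\in\Q_\alpha$ and $T=T(Z)$ such that $\E[T|X=x]=\psi(x)$ and $\Cov(T|X=x)=\Gamma/G$ for all $x$.
\end{lemma}

\begin{proof}
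Extend $\Gamma^{-1/2}(\psi(x)-b)$ by one coordinate to a unit vector $u\in\R^{d+1}$. With $\tau=\tau_\alpha$, let $Z$ have density
\[
z\mapsto\frac{1+a\one\{u^Tz>\tau\}}{1+a\bar\Phi(\tau)}
\]
with respect to $N(0,\Id)$. This mechanism is $\alpha$-private. We have $\int_\tau^\infty z\varphi(z)\,dz=\varphi(\tau)$ and $\int_\tau^\infty(z^2-1)\varphi(z)\,dz=\tau\varphi(\tau)$, while \eqref{eq:tau} says that $a\varphi(\tau)=\tau(1+a\bar\Phi(\tau))$. Therefore $\E Z=\tau u$ and $\E ZZ^T=\Id+\tau^2uu^T$, so that $\Cov Z=\Id$. Take $T=b+\Gamma^{1/2}(Z_1,\dots,Z_d)^T/\tau$.
\end{proof}

We will see that the risk $\Lambda/(nS)$ of the first example is asymptotically a lower bound for every $\psi$. The second example shows that a privacy cost of $\Lambda/(nG)$ can always be reached. The hard instances below are such that subset selection can be applied in hidden coordinates if a given Boolean formula is satisfiable. If the formula is unsatisfiable and $\alpha\le\alpha_*$, no mechanism does noticeably better than that of Lemma~\ref{lem:cap}.

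\section{Lower bounds for polynomial-time procedures}\label{sec:lower}

Let $\tau_*\approx0.6120$ be the solution of $\varphi(\tau)=2\tau\bar\Phi(\tau)$, and put $\alpha_*:=\log(1+1/\bar\Phi(\tau_*))\approx1.5476$. Define
\begin{equation}\label{eq:rho}
G_\alpha^+:=\begin{cases}G_\alpha,&\alpha\le\alpha_*,\\ a\,\tau_*^2\,\bar\Phi(\tau_*),&\alpha>\alpha_*,\end{cases}
\qquad\qquad \rho_\alpha:=\frac{S_\alpha}{G_\alpha^+}.
\end{equation}
Thus $\rho_\alpha=\kappa_\alpha$ for $\alpha\le\alpha_*$. Beyond $\alpha_*$, the number $\rho_\alpha$ is proportional to $1-e^{-\alpha}$ and increases from about $1.94$ to about $2.47$. In all cases $\rho_\alpha\ge\pi/2$; see Appendix~\ref{app:calc}.

\subsection{An information inequality for interactive protocols}

For a distribution $P$ and a function $s:[k]\to\R^d$ with $Ps=0$, let
\[
\I(P,s):=\sup_{q\in\C_\alpha}\frac{|\E_P[qs]|^2}{(\E_Pq)^2}.
\]
The next lemma combines the van Trees inequality \citep{GL} with an argument of \citet{BCO}.

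\begin{lemma}\label{lem:vT}
Let $\eps\in(0,1)$, suppose that $\|s(x)\|_1\le L$ for all $x$, and put $r=\eps/L$. Let $\theta\in\R^d$ have iid coordinates with density $r^{-1}\cos^2(\pi u/(2r))$ on $[-r,r]$. Given $\theta$, let the data be iid from $P_\theta$, where $p_\theta=p\,(1+\theta^Ts)$. Then, for every $\psi:[k]\to\R^d$, every $\alpha$-protocol and every estimator,
\[
\E|\hat\mu-P_\theta\psi|^2\ge\frac{(\E_P\psi^Ts)^2}{n\,\I(P,s)/(1-\eps)^2+\pi^2dL^2/\eps^2}.
\]
\end{lemma}

\begin{proof}
Fix $\theta$. By \eqref{eq:protocol}, the score of the transcript is $\sum_i\zeta_i$, where
\[
\zeta_i=\frac{\E_P[q_i(Z|\cdot)s]}{\E_{P_\theta}q_i(Z|\cdot)}=\E[s_\theta(X_i)|Z].
\]
The $X_i$ are conditionally independent given $Z$. Hence $\E\zeta_i^T\zeta_j=\E s_\theta(X_i)^Ts_\theta(X_j)=0$ for $i\ne j$. Since $p_\theta\ge(1-\eps)p$, we also have $|\zeta_i|^2\le\I(P,s)/(1-\eps)^2$.

The prior has Fisher information $\pi^2/r^2$ in each coordinate. So the gradient $\xi$ in $\theta$ of the joint log-density of $(\theta,Z)$ has $\E|\xi|^2$ at most equal to the denominator in the claim. Integration by parts shows that $\E(\hat\mu-P_\theta\psi)^T\xi$ equals the divergence of $\theta\mapsto P_\theta\psi$, which is $\E_P\psi^Ts$. Now apply the Cauchy--Schwarz inequality.
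\end{proof}

\subsection{Hard instances}

The following proposition is the core of the paper. It is proved in Appendix~\ref{app:hard}.

\begin{proposition}\label{prop:hard}
For every $\alpha>0$ and $\eps\in(0,1/2)$ there is a randomized polynomial-time algorithm that maps a 3-CNF formula to an integer $k$ and rational functions $\psi,s:[k]\to\R^{2k}$ with the following properties, where $P_0$ is the uniform distribution. The points $\psi(x)$ are linearly independent, $|\psi(x)|\le2k$, $\|s(x)\|_1\le k$ and $P_0s=0$. Moreover:
\begin{enumerate}
\item[(a)] If the formula is satisfiable, then with probability at least $0.9$ we have $\E_{P_0}\psi^Ts\ge1-\eps$ and $V(\psi)\le\eps k$, and there are $Q\in\Q_\alpha$ and $T=T(Z)$ such that
\[
\E[T|X=x]=\psi(x),\qquad \E[|T|^2|X=x]\le(1+\eps)\frac kS\qquad\text{for all }x.
\]
\item[(b)] If the formula is unsatisfiable, then $\I(P_0,s)\le(1+\eps)G_\alpha^+/k$.
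\end{enumerate}
\end{proposition}

\subsection{The computational lower bound}

\begin{theorem}\label{thm:hard}
Let $\alpha>0$, $c<\rho_\alpha$ and $C<\infty$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the following hold.
\begin{enumerate}
\item[(i)] No polynomial-time procedure achieves $(c,C)$.
\item[(ii)] No randomized polynomial-time algorithm returns, for every parametric instance and with probability at least $2/3$, a number in $[B_\theta,cB_\theta]$. In particular, none returns a stochastic matrix $Q\in\Q_\alpha$ with $\tr(WI_\theta(Q\mathcal P)^{-1})\le cB_\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that either kind of algorithm would decide satisfiability. Apply Proposition~\ref{prop:hard} with a small constant $\eps$, and reject the formula at once if $\E_{P_0}\psi^Ts<1-\eps$. Below, ``satisfiable'' includes the event in part (a) of the proposition, and $O(\eps)$ hides constants depending only on $\alpha$, $c$ and $C$.

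(i) Choose a polynomially large $n\ge k^4/\eps^3$ for which \eqref{eq:guarantee} applies. Draw $\theta$ from the prior of Lemma~\ref{lem:vT}, with $P=P_0$ and $L=k$. Simulate the data and the procedure, project the estimate onto the ball of radius $2k$, and record the loss. The projection does not increase the loss, and it bounds the loss by $16k^2$.

If the formula is satisfiable, averaging $n$ copies of $T$ shows that $R_n(\psi)\le(1+\eps)k/(nS)$. By \eqref{eq:guarantee}, the expected loss is at most
\[
\Big(\frac cS+O(\eps)\Big)\frac kn.
\]
If the formula is unsatisfiable, Lemma~\ref{lem:vT} shows that the expected loss is at least
\[
\frac{(1-\eps)^2}{n(1+\eps)G_\alpha^+/(k(1-\eps)^2)+2\pi^2k^3/\eps^2}\ \ge\ \Big(\frac1{G_\alpha^+}-O(\eps)\Big)\frac kn.
\]
Since $c<S/G_\alpha^+$, these bounds differ by a constant multiple of $k/n$ for small $\eps$. By Hoeffding's inequality, polynomially many repetitions tell them apart. Drawing $\theta$ and the data with polynomially many bits of precision changes the expected loss by an exponentially small amount.

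(ii) Consider the multinomial model with $\theta=(p(1),\dots,p(k-1))$ at $P_0$. Let $D$ be the matrix with columns $\psi(x)-\psi(k)$, $x<k$. Then $D=\E[\psi s_\theta^T]$ has full column rank, and we take $W=D^TD$. If the formula is satisfiable, \eqref{eq:CR} gives $B_\theta\le(1+\eps)k/S$.

Suppose that it is unsatisfiable. For $Q\in\Q_\alpha$ with invertible information $I$, put $T'=DI^{-1}t_\theta(Z)$. Then $\E|T'|^2=\tr(WI^{-1})$ and $\E[T's_\theta^T]=\E[\psi s_\theta^T]$. The coordinates of $s_\theta$ span all centered functions on $[k]$, so
\[
1-\eps\le\E\psi^Ts=\E\big[T'^T\E[s(X)|Z]\big]\le\big(\tr(WI^{-1})\,\I(P_0,s)\big)^{1/2}.
\]
Hence $B_\theta\ge(1-O(\eps))k/G_\alpha^+$. A number in $[B_\theta,cB_\theta]$ separates the two cases, and its error probability can be reduced by taking a median. Finally, the value of a given stochastic matrix can be computed in polynomial time.
\end{proof}

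\begin{remark}
The lower bound is local. The proof of (i) uses the guarantee only at distributions with $\max_x|kp(x)-1|\le\eps$. It uses the benchmark only through the inequality $nR_n(\psi)\le(1+\eps)k/S$. By \eqref{eq:CR}, the same inequality holds for $B_\theta$ at every $\theta$ of the multinomial model. So no polynomial-time procedure can guarantee risk $cB_\theta/n$, with $c<\rho_\alpha$, throughout such a neighbourhood at polynomial sample sizes, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{remark}

\section{Attaining the computational bound}\label{sec:upper}

\subsection{Linear functionals}

We first record the dual description of $\Lambda$; compare \citet{NT}.

\begin{lemma}\label{lem:dual}
There is a distribution $P^*$ with $(\tr(\Cov_{P^*}\psi)^{1/2})^2\ge\Lambda(\psi)$.
\end{lemma}

\begin{proof}
For $\delta>0$, let $P$ maximize $\tr(\Cov_P\psi+\delta\Id)^{1/2}$. Put $\Sigma=\Cov_P\psi$, $H=(\Sigma+\delta\Id)^{1/2}$ and $u_x=\psi(x)-P\psi$. When $P$ is moved towards the point mass at $x$, the derivative of the covariance is $u_xu_x^T-\Sigma$. Optimality gives $u_x^TH^{-1}u_x\le\tr(H^{-1}\Sigma)\le\tr H$. Hence $\Gamma=(\tr H)H$ is feasible in \eqref{eq:Lambda}, and $\Lambda\le(\tr H)^2$. Let $\delta\to0$ and use compactness of the simplex.
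\end{proof}

\begin{theorem}\label{thm:upper}
Let $\alpha>0$ and $\eps\in(0,1)$. There is a non-interactive polynomial-time procedure such that, for all $\psi$, $P$ and $n$,
\begin{equation}\label{eq:upper}
n\,\E|\hat\mu-P\psi|^2\le(1+\eps)\frac{\Lambda(\psi)}{G_\alpha}+\Var_P\psi.
\end{equation}
On the other hand,
\begin{equation}\label{eq:lower}
n\,R_n(\psi)\ge\frac{(1-\eps)^3\Lambda(\psi)}{S_\alpha+\pi^2d^2k/(n\eps^3)}.
\end{equation}
Consequently, $(c,1)$ is achievable for every $c>\kappa_\alpha$. For $\alpha\le\alpha_*$, the infimum of all $c$ such that $(c,C)$ is achievable for some $C$ equals $\kappa_\alpha$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{theorem}

\begin{proof}
Solve \eqref{eq:Lambda} up to a factor $1+\eps/2$, with $\Gamma$ positive definite. Let every individual apply Lemma~\ref{lem:cap}, and average the statistics $T$. The risk is $(\tr\Gamma/G+\Var_P\psi)/n$, which gives \eqref{eq:upper}. Finite precision is treated in Section~\ref{sec:practice}.

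For \eqref{eq:lower}, let $P$ be the mixture of $P^*$ and the uniform distribution with weights $1-\eps$ and $\eps$. Then $\Sigma:=\Cov_P\psi\succcurlyeq(1-\eps)\Cov_{P^*}\psi$. Put $s=\Sigma^{-1/2}(\psi-P\psi)$, with the inverse taken on the range of $\Sigma$. Lemma~\ref{lem:dual} gives
\[
(\E_P\psi^Ts)^2=(\tr\Sigma^{1/2})^2\ge(1-\eps)\Lambda.
\]
The matrix $\E_Pss^T$ is an orthogonal projection. Hence $|\E_P[qs]|^2\le\Var_Pq$ by Bessel's inequality, and $\I(P,s)\le S$ by \eqref{eq:cone}. Also $p(x)|s(x)|^2\le1$, so $\|s(x)\|_1^2\le dk/\eps$. Lemma~\ref{lem:vT} now yields \eqref{eq:lower}.

Combining the two bounds for $n\ge d^2k/\eps^4$ proves achievability. The last statement follows from Theorem~\ref{thm:hard}.
\end{proof}

Since $V(\psi)\le\Lambda(\psi)$, the same procedure achieves $(c,0)$ for every $c>\kappa_\alpha+S_\alpha$. So the threshold without an additive term also tends to $\pi/2$ as $\alpha\to0$.

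\subsection{Regular parametric models}

For a parametric instance, call a pair $(\psi,\Gamma)$, with $\psi:[k]\to\R^d$, \emph{feasible} if
\[
\E[\psi s_\theta^T]=\Id\qquad\text{and}\qquad\psi(x)\psi(x)^T\preccurlyeq\Gamma\ \text{ for all }x.
\]
Thus $\psi$ is an influence function, up to centering, that is bounded in an ellipsoid. Define
\begin{equation}\label{eq:Psi}
\Psi_\theta:=\inf\big\{\tr(W\Gamma)/G_\alpha+\tr(W\Cov\psi)\ :\ (\psi,\Gamma)\text{ feasible}\big\}.
\end{equation}
This is again a semidefinite program, and it can be solved to any fixed relative accuracy in polynomial time.

\begin{theorem}\label{thm:local}
For every parametric instance and every $\alpha>0$,
\[
B_\theta\le\Psi_\theta\le\big(\kappa_\alpha\min\{4,1+S_\alpha\}+\min\{1,S_\alpha\}\big)B_\theta.
\]
The factor on the right is $\pi/2+O(\alpha^2)$ as $\alpha\to0$. For each feasible pair, the mechanism of Lemma~\ref{lem:cap} has $\tr(WI^{-1})$ at most equal to the objective in \eqref{eq:Psi}.
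\end{theorem}

\begin{proof}
For a feasible pair, Lemma~\ref{lem:cap} gives $T$ with $\E[Ts_\theta^T]=\Id$ and $\Cov T=\Gamma/G+\Cov\psi$. So \eqref{eq:CR} proves the last statement and the first inequality.

Conversely, take $Q\in\Q_\alpha$ with invertible information $I$. Let $Z\sim QP$ and $T=I^{-1}t_\theta(Z)$, so that $\E T=0$ and $\Cov T=I^{-1}$. Let $\ell_z(x)$ be the density of $Q(\cdot|x)$ with respect to $QP$. We may assume that $\ell_z\in\C_\alpha$ and $\E_P\ell_z=1$ for all $z$, and we have $\E\ell_Z(x)=1$ for all $x$. For a bounded function $\xi=\xi(Z)$, put
\[
\psi(x):=\E\big[T(\ell_Z(x)-\xi)\big].
\]
This differs from $\E[T|X=x]$ by a constant, so $\E[\psi s_\theta^T]=\Id$. By the Cauchy--Schwarz inequality,
\[
\psi(x)\psi(x)^T\preccurlyeq\Var(\ell_Z(x)-\xi)\,I^{-1}.
\]
For $\xi=0$, the variance is at most $(e^\alpha-1)(1-e^{-\alpha})=4S$.

Alternatively, let $u=\min_x\ell_Z(x)\in[e^{-\alpha},1]$ and $\bar u=\E u$, and take $\xi=(1+a/2)u$. Then $|\ell_Z(x)-\xi|\le au/2$. Hence
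\begin{align*}
\Var(\ell_Z(x)-\xi)&\le\frac{a^2}4\E u^2-\big(1-(1+a/2)\bar u\big)^2\\
&=(1-\bar u)\big((1+a)\bar u-1\big)+\frac{a^2}4\Var u\ \le\ S+S^2,
\end{align*}
where we used $\Var u\le(1-e^{-\alpha})^2/4$. Thus $\Gamma=S\min\{4,1+S\}I^{-1}$ is feasible for one of the two choices.

In both cases $\Cov\psi=\Cov\E[T|X]\preccurlyeq I^{-1}$. The Cauchy--Schwarz inequality and \eqref{eq:cone} also give $\Cov\psi\preccurlyeq\E[\Var_P\ell_Z]\,I^{-1}\preccurlyeq SI^{-1}$. Insert these bounds into \eqref{eq:Psi} and take the infimum over $Q$.
\end{proof}

\begin{remark}[A multivariate $L^1$-information]
Let $\Lambda_\theta$ be the infimum of $\tr(W\Gamma)$ over feasible pairs. For $d=1$ and $W=1$ we have $\Lambda_\theta=(\E|s_\theta|)^{-2}$, the inverse square of the $L^1$-information of \citet{DR}. The proof above shows that $\Lambda_\theta/(S+S^2)\le B_\theta\le(1+1/G)\Lambda_\theta$. Hence, uniformly over all models and dimensions,
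\[
4-O(\alpha^2)\ \le\ \frac{\alpha^2B_\theta}{\Lambda_\theta}\ \le\ 2\pi+O(\alpha^2).
\]
By Theorem~\ref{thm:hard}, no information measure that is computable in polynomial time can determine $B_\theta$ within a factor below $\pi/2$, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{remark}

\subsection{Fixed dimension}

The obstruction comes from the dimension of the parameter. The exponential dependence on $k$ can be avoided.

\begin{proposition}\label{prop:fixed}
Fix $d$. Given a parametric instance of bit length $L$ and $\eps\in(0,1)$, a stochastic matrix $Q\in\Q_\alpha$ with $\tr(WI_\theta(Q\mathcal P)^{-1})\le(1+\eps)B_\theta$ can be computed in time polynomial in $L$ and $1/\eps$.
\end{proposition}

\begin{proof}
After a rational change of basis, $W$ is diagonal. Comparison with the non-private model and with randomized response on $k$ symbols shows that $2^{-\mathrm{poly}(L)}\le B_\theta\le2^{\mathrm{poly}(L)}$. Take a mechanism whose value is at most $(1+\eps)B_\theta$ and put $T=I^{-1}t_\theta(Z)$. Since $|t_\theta|\le\max_x|s_\theta(x)|$, we have $|T|\le2^{\mathrm{poly}(L)}$.

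Let $\mathcal G$ consist of the numbers $\pm j2^h$ with integers $0\le j\le\lceil1/\eps\rceil$ and $|h|\le\mathrm{poly}(L,1/\eps)$. Round each coordinate of $T$ at random and without bias to a neighbouring point of $\mathcal G$. This preserves privacy and the identity $\E[Ts_\theta^T]=\Id$, and it increases $\E T^TWT$ by $O(\eps)B_\theta$. Therefore the linear program
\[
\text{minimize }\sum_{x,z}z^TWz\,Q(z|x)p(x)\quad\text{subject to}\quad\sum_{x,z}z\,Q(z|x)\,\dot p(x)^T=\Id,
\]
taken over $\alpha$-private stochastic matrices from $[k]$ to $\mathcal G^d$, has value at most $(1+O(\eps))B_\theta$. It has $k|\mathcal G|^d$ variables. By \eqref{eq:CR}, every feasible $Q$ has $\tr(WI^{-1})$ at most equal to its objective value. Rescale $\eps$.
\end{proof}

\section{Practical aspects}\label{sec:practice}

The table lists the two constants, rounded to two decimals.
\begin{center}
\begin{tabular}{l|cccccc}
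$\alpha$&$\to0$&$0.5$&$1$&$\alpha_*$&$2$&$4$\\\hline
$\kappa_\alpha$ (achievable)&$1.57$&$1.61$&$1.72$&$1.94$&$2.23$&$5.73$\\
$\rho_\alpha$ (cannot be improved)&$1.57$&$1.61$&$1.72$&$1.94$&$2.14$&$2.42$
\end{tabular}
\end{center}
At $\alpha=1$, for example, a tractable general-purpose method must on some problems use about $72\%$ more individuals than an optimal one. This is a worst-case statement over models. For a single fixed model, an exponential amount of preprocessing becomes negligible as $n\to\infty$. Theorem~\ref{thm:hard} says that the running time and the sample size at which efficiency sets in cannot both be polynomial in the size of the model.

The mechanism of Lemma~\ref{lem:cap} can be implemented with finite precision and exact privacy. Round $Z$ to a bounded grid of $K$ points and sample the rounded variable to within total variation distance $\eta$. With probability $w$, replace the result by a uniformly chosen grid point. If $(1+e^\alpha)\eta\le aw/K$, the resulting mechanism is $\alpha$-private. The rounding error, $w$ and $\eta$ can be made exponentially small in $n$ and in the size of $\psi$ at polynomial cost. The change in risk is then absorbed by $\eps$ in \eqref{eq:upper}.

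Two questions remain open. For $\alpha>\alpha_*$ the threshold is only known to lie between $\rho_\alpha$, which is bounded, and $\kappa_\alpha$, which grows like $e^\alpha/(8\alpha)$. Our soundness argument loses here because it must allow mechanisms that concentrate on a small set of the vertices defined in Appendix~\ref{app:hard}. For the local quantity $B_\theta$, we have determined the threshold only up to $O(\alpha^2)$.

\appendix

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

We prove the proposition with $O(\eps)$ in place of $\eps$, where the constants depend only on $\alpha$. This suffices after rescaling $\eps$.

\subsection{Two results from complexity theory}

The first is the zero-knowledge PCP theorem \citep[Theorem~2]{GOS}, with the query bound of the adversary set equal to the input length.

\begin{theorem}\label{thm:zk}
There is a constant $q_0$ with the following property. From a 3-CNF formula $F$ of length $n_F$ one can compute in polynomial time a set $\mathcal R=\{0,1\}^{O(\log n_F)}$ and, for each $c\in\mathcal R$, positions $j_1(c),\dots,j_{q_0}(c)$ in a binary string and a set $\mathrm{Acc}(c)\subseteq\{0,1\}^{q_0}$. Say that $c$ accepts a string if the bits at these positions form an element of $\mathrm{Acc}(c)$.
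\begin{enumerate}
\item[(a)] If $F$ is unsatisfiable, every string is accepted by at most half of the $c\in\mathcal R$.
\item[(b)] If $F$ is satisfiable, there is a random string $Y$ that is almost surely accepted by all $c\in\mathcal R$. For every probabilistic polynomial-time algorithm that reads at most $n_F$ bits of $Y$, there is a probabilistic polynomial-time simulator which, given only $F$, samples the joint law of the algorithm's coins and the bits it reads.
\end{enumerate}
\end{theorem}

We may assume that the positions belonging to each $c$ are distinct. The second result is the parallel repetition theorem \citep{Raz}.

\begin{theorem}\label{thm:raz}
If a two-player one-round game has value at most $1-\gamma$, then its $N_0$-fold parallel repetition has value at most $e^{-c_0N_0}$. Here $c_0>0$ depends only on $\gamma$ and on the sizes of the answer sets.
\end{theorem}

\subsection{The construction}

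Fix $m\ge1+1/\eps$ such that $\beta m$ is an integer. The integers $N_0<N$ will be chosen in Section~\ref{app:no}, depending only on $\alpha$ and $\eps$. By padding the formula we may assume that $n_F\ge2Nq_0$.

\paragraph{A projection game.}
A \emph{vertex} is a tuple $v=(c_1,\dots,c_N)\in\mathcal V:=\mathcal R^N$. A \emph{label} is a tuple $i=(i_1,\dots,i_N)\in\mathcal L:=(\{0,1\}^{q_0})^N$. It is \emph{admissible} at $v$ if $i_l\in\mathrm{Acc}(c_l)$ for all $l$. An \emph{edge} $e$ consists of a set $J\subseteq[N]$ of size $N_0$ and indices $r_l\in[q_0]$, $l\in J$. Its endpoint at $v$ and its projection are
\[
w(v,e):=\big(J,(j_{r_l}(c_l))_{l\in J},(c_l)_{l\notin J}\big),\qquad
\pi_e(i):=\big((i_l(r_l))_{l\in J},(i_l)_{l\notin J}\big).
\]
Let $v$ and $e$ be independent and uniform. We use three properties.
\begin{enumerate}
\item[(G1)] Each fibre of $\pi_e$ has at most $D_0:=2^{q_0N_0}$ elements.
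\item[(G2)] If $i\ne i'$, then $\Pr(\pi_e(i)=\pi_e(i'))\le N_0/N$.
\item[(G3)] Let $F$ be unsatisfiable. For any functions $v\mapsto i(v)$ and $w\mapsto j(w)$, the probability that $i(v)$ is admissible and $\pi_e(i(v))=j(w(v,e))$ is at most $e^{-c_0N_0}$, where $c_0>0$ depends only on $q_0$.
\end{enumerate}
The first is clear. For the second, a coordinate in which $i$ and $i'$ differ must belong to $J$. For the third, consider the following game. One player receives a uniform $c$ and must answer with an element of $\mathrm{Acc}(c)$. The other receives one of the $q_0$ positions of $c$, chosen uniformly, and must answer with the corresponding bit of the first answer. A strategy of the second player is a string, so the value is at most $1-1/(2q_0)$ by Theorem~\ref{thm:zk}(a). Conditionally on $J$ and $(c_l)_{l\notin J}$, the functions in (G3) define a strategy for the $N_0$-fold repetition. Now apply Theorem~\ref{thm:raz}.

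\paragraph{The sample space and a subspace.}
Let the sample space consist of the pairs $x=(v,y)$ with $v\in\mathcal V$ and $y\in[m]^{\mathcal L}$. Its size $k$ is polynomial in $n_F$. We identify functions on it with vectors in $\R^k$. Let $U\subseteq\R^k$ be the space of functions
\begin{equation}\label{eq:U}
f(v,y)=\sum_{i\in\mathcal L}f_{v,i}(y_i),
\end{equation}
where the $f_{v,i}$ are functions on $[m]$ with mean zero, subject to two conditions:
\begin{enumerate}
\item[(U1)] $f_{v,i}=0$ if $i$ is not admissible at $v$;
\item[(U2)] for each $j$, the function $\sum_{i\in\pi_e^{-1}(j)}f_{v,i}$ depends on $(v,e)$ only through $w=w(v,e)$.
\end{enumerate}
We denote the function in (U2) by $\bar f_{w,j}$. These are polynomially many rational linear conditions. So the orthogonal projection $\Pi$ onto $U$ is a rational matrix that can be computed in polynomial time. Put
\[
s(x):=(\Pi e_x,0)\in\R^{2k}.
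\]
Then $\|s(x)\|_1\le\sqrt k$, and $P_0s=0$ because $U$ is orthogonal to the constants.

\paragraph{The functional.}
Suppose for the moment that $F$ is satisfiable. Let $\lambda(v)\in\mathcal L$ consist of the bits of $Y$ at the positions belonging to $v$. Define
\begin{equation}\label{eq:M}
M(x,x'):=\E K_m\big(y_{\lambda(v)},y'_{\lambda(v')}\big),\qquad x=(v,y),\quad x'=(v',y').
\end{equation}
The label $\lambda(v)$ is admissible, and $\pi_e(\lambda(v))$ depends only on $Y$ and $w(v,e)$. Hence, for fixed $Y$ and $y_0\in[m]$, the function $(v,y)\mapsto K_m(y_{\lambda(v)},y_0)$ lies in $U$. The symmetric matrix $M$ therefore satisfies $M=\Pi M\Pi$. Its diagonal entries equal one.

The matrix $M$ is determined by the laws of the pairs $(\lambda(v),\lambda(v'))$. Consider the algorithm that chooses $v$ and $v'$ uniformly and reads these two labels. It reads at most $2Nq_0$ bits. By Theorem~\ref{thm:zk}(b), we can sample $(v,v',\lambda(v),\lambda(v'))$ in polynomial time from $F$ alone. Put $\eta:=\eps/k^2$. By Hoeffding's inequality, polynomially many samples give a rational matrix $\hat M$, with entries in $[-1,1]$, such that
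\begin{equation}\label{eq:Mhat}
\max_{x,x'}|\hat M(x,x')-M(x,x')|\le\eta
\end{equation}
with probability at least $0.9$.

The reduction carries out this computation for every $F$, stopping the simulator at its time bound and discarding malformed output. It returns $s$ and
\[
\psi(x):=(Ae_x,\eta e_x)\in\R^{2k},\qquad A:=\Pi\hat M\Pi.
\]
These points are linearly independent. The Frobenius norm of $A$ is at most $k$, so $|\psi(x)|\le2k$. Also $\E_{P_0}\psi^Ts=\tr A/k$.

\subsection{Satisfiable formulas}

Assume \eqref{eq:Mhat}. Then $A-M=\Pi(\hat M-M)\Pi$ has Frobenius norm at most $k\eta$. Consequently $\tr A\ge k-k^{3/2}\eta\ge(1-\eps)k$, and
\[
\psi(x)=(Me_x,0)+\Delta(x)\qquad\text{with}\quad|\Delta(x)|\le2\eps/k.
\]
The average of $K_m(\cdot,y_0)^2$ over $[m]$ equals $1/(m-1)$. Jensen's inequality in \eqref{eq:M} gives $|Me_x|^2\le k/(m-1)\le\eps k$. Thus $V(\psi)=O(\eps)k$.

Let $\nu$ be the law of $z=(\lambda,\Omega)$, where $\Omega$ is an independent uniform subset of $[m]$ of size $\beta m$. Define a mechanism by the $\nu$-densities
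\[
q_z(x):=\ell_\Omega(y_{\lambda(v)}),\qquad x=(v,y).
\]
By \eqref{eq:subset} these are probability densities, and the mechanism is $\alpha$-private. Let $T_1:=(q_z-1)/S\in\R^k$. The other two identities in \eqref{eq:subset} give
\[
\E[T_1|X=x]=Me_x,\qquad|T_1|^2=k/S.
\]
Lemma~\ref{lem:cap}, applied to $\Delta$ with $b=0$ and $\Gamma=(2\eps/k)^2\Id$, gives a second mechanism and a statistic $T_2$ with conditional mean $\Delta(x)$ and conditional second moment $O(\eps^2)$.

With probability $1-\eps$, run the first mechanism and report $T=(T_1,0)/(1-\eps)$. Otherwise run the second and report $T=T_2/\eps$. Then $\E[T|X=x]=\psi(x)$ and
\[
\E[|T|^2|X=x]\le\frac k{(1-\eps)S}+O(\eps).
\]
This proves part (a).

\subsection{Unsatisfiable formulas}\label{app:no}

In this section $\|\cdot\|$ is the $L^2$ norm under the uniform distribution on the relevant finite set. Let $f\in U$ with $\|f\|=1$, and put $\sigma_v^2:=\sum_i\|f_{v,i}\|^2$. Then $\E_v\sigma_v^2=1$. Put $\gamma:=\eps/\sqrt m$ and
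\[
\mathcal B:=\big\{v\ :\ \sigma_v\le1/\eps\ \text{ and }\ \max_i\|f_{v,i}\|>\gamma\big\}.
\]
Choose $N_0$ so that $8e^{-c_0N_0}\le\gamma^2\eps^4$. Then put $K_0:=16D_0^2/(\gamma\eps)^2$ and choose $N\ge K_0^2N_0$. The next lemma adapts the decoding argument of \citet{GRSW} and \citet{BRS} to the coefficients $f_{v,i}$.

\begin{lemma}\label{lem:decode}
If $F$ is unsatisfiable, then $\Pr(v\in\mathcal B)\le\eps^2$.
\end{lemma}

\begin{proof}
For $v\in\mathcal B$, choose $i(v)$ with $\|f_{v,i(v)}\|>\gamma$. This label is admissible by (U1). The set $H_v:=\{i:\|f_{v,i}\|\ge\gamma/(4D_0)\}$ has at most $K_0$ elements. Call $(v,e)$ \emph{good} if $v\in\mathcal B$ and $\pi_e$ is injective on $H_v$. By (G2) and a union bound, $(v,e)$ is good with probability at least $\Pr(v\in\mathcal B)/2$.

For each endpoint $w$, let $\mathcal J_w:=\{j:\|\bar f_{w,j}\|\ge3\gamma/4\}$. Let $(v,e)$ be good and $w=w(v,e)$. Each fibre of $\pi_e$ contains at most one element of $H_v$. By (G1), the elements of the fibre outside $H_v$ contribute a sum of norm at most $\gamma/4$. This has two consequences. First, $\pi_e(i(v))\in\mathcal J_w$. Second, every $j\in\mathcal J_w$ has a preimage $i$ with $\|f_{v,i}\|\ge\gamma/2$, so that $|\mathcal J_w|\le4/(\gamma\eps)^2$.

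Choose $j(w)$ uniformly from $\mathcal J_w$ whenever this set is non-empty, and choose all remaining labels arbitrarily. By (G3),
\[
\frac{\Pr(v\in\mathcal B)}2\cdot\frac{\gamma^2\eps^2}4\le e^{-c_0N_0}.
\]
The claim follows from the choice of $N_0$.
\end{proof}

Call $v$ \emph{regular} if $\max_i\|f_{v,i}\|\le\gamma$. A vertex that is not regular lies in $\mathcal B$ or has $\sigma_v>1/\eps$. Lemma~\ref{lem:decode} and $\E_v\sigma_v^2=1$ give
\begin{equation}\label{eq:irregular}
\E_v\big[\sigma_v\one\{v\text{ is not regular}\}\big]\le2\eps.
\end{equation}
At a regular vertex, the summands in \eqref{eq:U} are independent, centered and bounded by $\sqrt m\,\gamma=\eps$. A sum of independent centered variables $\xi_i$ with total variance $\sigma^2$ is within Wasserstein-1 distance $3\sum_i\E|\xi_i|^3/\sigma^2$ of $N(0,\sigma^2)$ \citep[Theorem~3.1]{CGS}. Thus the law of $f(v,\cdot)$ is within distance $3\eps$ of $N(0,\sigma_v^2)$.

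Now let $q\in\C_\alpha$. After rescaling, $q=1+a\chi$ with $0\le\chi\le1$. Put $\mu_v:=\E_y\chi(v,y)$ and $\bar\mu:=\E_v\mu_v$. Define $h(\mu):=\varphi(\bar\Phi^{-1}(\mu))$, with $h(0)=h(1)=0$. For a regular vertex with $\mu_v=\bar\Phi(u)\in(0,1)$,
\begin{align*}
\E_y[\chi f]&\le\sigma_vu\mu_v+\E_y(f-\sigma_vu)_+\\
&\le\sigma_vu\bar\Phi(u)+\sigma_v\big(\varphi(u)-u\bar\Phi(u)\big)+3\eps=\sigma_vh(\mu_v)+3\eps.
\end{align*}
If $\mu_v\in\{0,1\}$, the left side is zero. At every vertex we also have $\E_y[\chi f]\le\sigma_v$. Together with \eqref{eq:irregular} and the Cauchy--Schwarz inequality, this gives
\[
\E[\chi f]\le\big(\E_vh(\mu_v)^2\big)^{1/2}+5\eps.
\]
We have $\E f=0$ and $\E q=1+a\bar\mu$. Taking the supremum over $f$ and applying Lemma~\ref{lem:calc} below, we obtain
\[
\frac{\|\Pi q\|}{\E q}\le\frac{a\big(\E_vh(\mu_v)^2\big)^{1/2}+5a\eps}{1+a\bar\mu}\le\sqrt{G_\alpha^+}+5a\eps.
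\]
Finally, $|\E_{P_0}[qs]|^2=|\Pi q|^2/k^2=\|\Pi q\|^2/k$. This proves part (b).\qed

\section{Technical lemma}\label{app:calc}

The function $\tau\mapsto\tau/(\varphi(\tau)-\tau\bar\Phi(\tau))$ increases from $0$ to $\infty$ on $(0,\infty)$. So $\tau_\alpha$ is well defined and increases with $\alpha$. The ratio $\varphi/\bar\Phi$ has derivative in $(0,1)$, so $\varphi(\tau)/\bar\Phi(\tau)-2\tau$ is decreasing, and its unique zero $\tau_*$ lies in $(0,1)$. Inserting $\tau_*$ into \eqref{eq:tau} shows that $\tau_\alpha\le\tau_*$ if and only if $\alpha\le\alpha_*$. Equation \eqref{eq:tau} can also be written as $\tau=\tanh(\alpha/2)\,\E|g-\tau|$ with $g\sim N(0,1)$. This gives $\kappa_\alpha=\pi/2+O(\alpha^2)$.

\begin{lemma}\label{lem:calc}
If $\mu$ is a random variable in $[0,1]$ with mean $\bar\mu$, then $a^2\,\E h(\mu)^2\le G_\alpha^+(1+a\bar\mu)^2$.
\end{lemma}

\begin{proof}
At $\mu=\bar\Phi(u)$ we have $(h^2)'(\mu)=2u\varphi(u)$ and $(h^2)''(\mu)=2u^2-2$. Thus $h^2$ is concave on the interval where $|u|\le1$ and convex on each of the two remaining intervals. For $0<\tau\le\tau_*$, consider the tangent
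\[
L(\mu):=\varphi(\tau)^2+2\tau\varphi(\tau)\big(\mu-\bar\Phi(\tau)\big).
\]
The difference $L-h^2$ is non-negative on the middle interval. On each outer interval it is concave and non-negative at both ends, because $L(1)>0$ and $L(0)=\varphi(\tau)(\varphi(\tau)-2\tau\bar\Phi(\tau))\ge0$. Hence $h^2\le L$ on $[0,1]$, and $\E h(\mu)^2\le L(\bar\mu)$.

If $\alpha\le\alpha_*$, take $\tau=\tau_\alpha$. By \eqref{eq:tau},
\[
L(\bar\mu)\le\big(\varphi(\tau)+\tau(\bar\mu-\bar\Phi(\tau))\big)^2=\tau^2(1+a\bar\mu)^2/a^2.
\]
If $\alpha>\alpha_*$, take $\tau=\tau_*$. Then $L(\bar\mu)=4\tau_*^2\bar\Phi(\tau_*)\bar\mu$, and $4a\bar\mu\le(1+a\bar\mu)^2$.
\end{proof}

The same reasoning gives $h(\mu)^2\le(2/\pi)\mu(1-\mu)$. Indeed, the right side minus the left is convex on a middle interval and concave outside it, and it vanishes at $0$ and $1$ and to second order at $1/2$. With $\mu=\bar\Phi(\tau_\alpha)$, it follows that
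\[
G_\alpha=\frac{a^2h(\mu)^2}{(1+a\mu)^2}\le\frac2\pi\,\frac{a^2\mu(1-\mu)}{(1+a\mu)^2}\le\frac2\pi S_\alpha.
\]
Hence $\kappa_\alpha\ge\pi/2$. Since $\rho_\alpha$ is continuous and increases beyond $\alpha_*$, we also have $\rho_\alpha\ge\pi/2$.

\begin{thebibliography}{99}

\bibitem[Amorino and Gloter(2025)]{AG} Amorino, C. and Gloter, A. (2025). Factorization by extremal privacy mechanisms: new insights into efficiency. arXiv:2507.21769.

\bibitem[Asi et al.(2022)]{AFT} Asi, H., Feldman, V. and Talwar, K. (2022). Optimal algorithms for mean estimation under local differential privacy. \emph{Proc. ICML}, 1046--1056.

\bibitem[Barnes et al.(2020)]{BCO} Barnes, L. P., Chen, W.-N. and \"Ozg\"ur, A. (2020). Fisher information under local differential privacy. \emph{IEEE J. Sel. Areas Inf. Theory} \textbf{1}, 645--659.

\bibitem[Berthet and Rigollet(2013)]{BR} Berthet, Q. and Rigollet, P. (2013). Complexity theoretic lower bounds for sparse principal component detection. \emph{Proc. COLT}.

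\bibitem[Bhowmick et al.(2018)]{BDFKR} Bhowmick, A., Duchi, J., Freudiger, J., Kapoor, G. and Rogers, R. (2018). Protection against reconstruction and its applications in private federated learning. arXiv:1812.00984.

\bibitem[Bri\"et et al.(2017)]{BRS} Bri\"et, J., Regev, O. and Saket, R. (2017). Tight hardness of the non-commutative Grothendieck problem. \emph{Theory Comput.} \textbf{13}(15), 1--24.

\bibitem[Bruno and Vaccaro(2026)]{BV} Bruno, R. and Vaccaro, U. (2026). The information bottleneck and the privacy funnel are NP-hard. arXiv:2610.22272.

\bibitem[Chen et al.(2011)]{CGS} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Duchi and Ruan(2024)]{DR} Duchi, J. C. and Ruan, F. (2024). The right complexity measure in locally private estimation: it is not the Fisher information. \emph{Ann. Statist.} \textbf{52}, 1--51.

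\bibitem[Edmonds et al.(2020)]{ENU} Edmonds, A., Nikolov, A. and Ullman, J. (2020). The power of factorization mechanisms in local and central differential privacy. \emph{Proc. STOC}.

\bibitem[Ghazi et al.(2026)]{GNCI} Ghazi, E., Nasser, J., Calmon, F. and Issa, I. (2026). Sort, partition, randomize: optimal binary hypothesis testing under local differential privacy. arXiv:2606.07443.

\bibitem[Gill and Levit(1995)]{GL} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} \textbf{1}, 59--79.

\bibitem[Gur et al.(2025)]{GOS} Gur, T., O'Connor, J. and Spooner, N. (2025). A zero-knowledge PCP theorem. \emph{Proc. STOC}. arXiv:2411.07972.

\bibitem[Guruswami et al.(2016)]{GRSW} Guruswami, V., Raghavendra, P., Saket, R. and Wu, Y. (2016). Bypassing UGC from some optimal geometric inapproximability results. \emph{ACM Trans. Algorithms} \textbf{12}(1).

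\bibitem[Kairouz et al.(2016)]{KOV} Kairouz, P., Oh, S. and Viswanath, P. (2016). Extremal mechanisms for local differential privacy. \emph{J. Mach. Learn. Res.} \textbf{17}.

\bibitem[Kalinin and Steinberger(2025)]{KS} Kalinin, N. and Steinberger, L. (2025). Efficient estimation of a Gaussian mean with local differential privacy. \emph{Proc. AISTATS}.

\bibitem[Khot(2002)]{Kh} Khot, S. (2002). Hardness results for coloring 3-colorable 3-uniform hypergraphs. \emph{Proc. FOCS}.

\bibitem[McKenna et al.(2020)]{MMMM} McKenna, R., Maity, R. K., Mazumdar, A. and Miklau, G. (2020). A workload-adaptive mechanism for linear queries under local differential privacy. \emph{Proc. VLDB Endow.} \textbf{13}.

\bibitem[Nam et al.(2026)]{NPL} Nam, S.-H., Park, H.-Y. and Lee, S.-H. (2026). Optimal privacy-utility trade-offs in LDP: functional and geometric perspectives. arXiv:2605.02319.

\bibitem[Nesterov(1998)]{Ne} Nesterov, Yu. (1998). Semidefinite relaxation and nonconvex quadratic optimization. \emph{Optim. Methods Softw.} \textbf{9}, 141--160.

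\bibitem[Nikolov and Tang(2024)]{NT} Nikolov, A. and Tang, H. (2024). General Gaussian noise mechanisms and their optimality for unbiased mean estimation. \emph{Proc. ITCS}. arXiv:2301.13850.

\bibitem[Raz(1998)]{Raz} Raz, R. (1998). A parallel repetition theorem. \emph{SIAM J. Comput.} \textbf{27}, 763--803.

\bibitem[Steinberger(2024)]{St} Steinberger, L. (2024). Efficiency in local differential privacy. \emph{Ann. Statist.} \textbf{52}. arXiv:2301.10600.

\bibitem[Ye and Barg(2018)]{YB} Ye, M. and Barg, A. (2018). Optimal schemes for discrete distribution estimation under locally differential privacy. \emph{IEEE Trans. Inform. Theory} \textbf{64}, 5662--5676.

\bibitem[Zhang et al.(2014)]{ZWJ} Zhang, Y., Wainwright, M. J. and Jordan, M. I. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. \emph{Proc. COLT}.

\end{thebibliography}

\end{document}
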